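\documentclass[aps,prl,onecolumn,amssymb,amsmath]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Continuous onset and critical scaling of bump states in rings of coupled active rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations, rings of active rotators with nonlocal attraction and global repulsion pass from a Turing pattern to a {\em bump state} by unlocking a single unit. We prove that such a continuous transition occurs and derive its critical laws. The Turing branch ends in a profile with a corner, whose nearly unlocked units \emph{screen} every spike. At a small distance $\Delta$ beyond this point, the incoherent region has a width proportional to $\sqrt{\Delta/|\ln\Delta|}$ and a semicircular frequency profile. In a ring of $N$ units, the $n$th pair of neighbors unlocks at $\Delta\propto n^2\ln N/N^2$. The estimates are uniform in $N$ and range from one incoherent unit to a positive fraction of the ring. They hold for all time for mirror-symmetric initial data near the pattern, and for general nearby data until the bump drifts away.
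\end{abstract}

\maketitle

A ring of identical oscillators can split spontaneously into a synchronized and a desynchronized part \cite{KB02}. Such {\em chimera states} \cite{AS04,PA15,O18} have a counterpart in excitable media, the {\em bump states}, in which a localized group of units fires while all others rest. Classical chimeras coexist with stable synchrony, and in finite rings they are observed to collapse to it \cite{WO11}. Global feedback can stabilize them and reduce the incoherent part to a few units \cite{WOS15}. Franovi\'c, Omel'chenko and Wolfrum \cite{FOW21} discovered that in a ring of active rotators a bump can grow continuously out of a locked state. A Turing instability first modulates the phases, then one unit starts to rotate, and its neighbors follow. They calculated the Turing threshold and obtained the later stages numerically.

Related patterns have since been found in other excitable arrays \cite{FE22}. The analytical theory has mainly addressed two limiting cases. In infinite networks, bumps are studied through self-consistency equations and the Ott--Antonsen reduction \cite{OA08,L14,LO20,OL24}. In small or modular networks, there are existence theorems for {\em weak chimeras} \cite{AB15,BA16}. The onset seen in \cite{FOW21} lies between these cases. It also poses a difficulty of its own. A spike displaces the other units by an amount of order $1/N$, and the neighbors of the first firing unit are at a distance of order $1/N$ from their thresholds. Large system size alone therefore does not prevent an avalanche.

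In this Letter, we show that a logarithmic screening effect prevents it. The units around the tip of the pattern have a divergent susceptibility, and their response cancels almost all of any field applied there. This holds however the spikes are timed, so we need no statistical assumption about the incoherent units. We obtain the width of the bump, its frequency profile and the individual unlocking thresholds directly for the finite system. The proof uses three conditions on a stationary pattern, which we verify for an open set of the parameters $a,K_1,\alpha$ of the model of \cite{FOW21}.

The model is
\begin{equation}
\dot\theta_j=1-a\cos\theta_j-\frac{K_1}{2P+1}\sum_{k=j-P}^{j+P}\sin(\theta_j-\theta_k+\alpha)+\frac{K_2}{N}\sum_{k=1}^N\sin(\theta_j-\theta_k).\label{model}
\end{equation}
We place the units at $x_j=2\pi j/N$ on the circle $[-\pi,\pi)$ and keep $r=(2P+1)/N\in(0,1)$ fixed. Spatial integrals and convolutions are normalized by $\int1=1$, and $\av{\cdot}$ is the mean over the sites. Let $G=1/r$ for $|x|<\pi r$ and $G=0$ otherwise, and put $W=K_1e^{-i\alpha}G-K_2$. Then \eqref{model} reads
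$$\dot\theta_j=1+\Im(H_je^{-i\theta_j}),\qquad H_j=-ia+\frac1N\sum_kW(x_j-x_k)e^{i\theta_k}.$$
A {\em locked pattern} is an equilibrium $\Theta(x)$ of the continuum version, that is, a solution of
\begin{equation}
H:=-ia+W*e^{i\Theta}=(d-i)e^{i\Theta}\label{locked}
\end{equation}
with real $d(x)$. The unit at $x$ relaxes at the rate $d(x)$ in the frozen field $H$, and it is about to unlock when $d(x)=0$. The linearization at $\Theta$ is
$$L=-d+C,\qquad C=\Re\,\mathcal C,\qquad \mathcal C(x,y)=W(x-y)e^{i(\Theta(y)-\Theta(x))},$$
where kernels also denote their integral operators. Translation invariance gives $L\Theta'=0$. The derivative of the vector field with respect to $K_2$ is $g(x)=\int\sin(\Theta(x)-\Theta(y))\,dy$.

\paragraph{From the Turing instability to the critical pattern.}
When $d(0)=0$, we let $L$ act on $\mathcal M=L^1+\mathbb C\delta_0$, where $\delta_0$ is the unit point mass at $0$ and $L\delta_0=C(\cdot,0)$. We call a locked pattern at $K_2=K_c$ {\em critical} if it has the following properties.
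\begin{itemize}
\item[(C1)] $\Theta$ is even and Lipschitz, $d(x)>0$ for $x\ne0$, and $d(x)/|x|\to c>0$ as $x\to0$.
\item[(C2)] If $Lu=\lambda u$ with $0\neq u\in\mathcal M$ and $\Re\lambda\ge0$, then $\lambda=0$ and $u\propto\Theta'$. There is a bounded odd function $\psi$ with $L^T\psi=0$ and $\int\psi\Theta'=1$.
\item[(C3)] The equation $Lu=-g$ has a solution $u=u_1+m\delta_0$ with $u_1\in L^1$ and $m>0$.
\end{itemize}
Thus the pattern reaches the unlocking threshold at one point, has no collective instability, and is pushed across the threshold by increasing $K_2$.

\begin{theorem}\label{th1}
Let $r=1/2$ and $|\alpha|<\pi/2$. There is $\epsilon_0>0$ such that, for $0<K_1<\epsilon_0$ and $aK_1>1/\epsilon_0$, a continuous branch of even locked patterns exists over an interval $K_T\le K_2\le K_c$ with $K_T<K_c$. It leaves the homogeneous state at the Turing point $K_T$ of wave number one. For $K_T<K_2<K_c$, the spectrum of $L$ lies in $\Re\lambda<0$, apart from the simple translation eigenvalue. The pattern at $K_c$ is critical.
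\end{theorem}

\paragraph{Continuous onset of bump states.}
The next theorem concerns the finite system \eqref{model} near any critical pattern. Put $\Delta=K_2-K_c$. For a small scale $\sigma$, define
$$\Lambda=\ln\frac1\sigma,\qquad \eta=\frac{\pi cm\Delta}{\Lambda},\qquad \Omega(x)=\sqrt{(2\eta-c^2x^2)_+},\qquad \beta(x)=\sigma\Big(1+\frac{d(x)}\sigma\Big)^{-1/4}.$$
Phases are followed continuously on the real line.

\begin{theorem}\label{th2}
Let $\Theta$ be critical. There is a constant $M$, and for each $\varepsilon>0$ there is $\sigma_0>0$, with the following property. Suppose that $M/N\le\sigma\le\sigma_0$, $|\eta|\le\sigma^2/50$, and, for some $\xi_0$ and all $j$,
\begin{equation}
|\theta_j(0)-\Theta(x_j-\xi_0)|\le\tfrac12\beta(x_j-\xi_0).\label{init}
\end{equation}
Then the solution has a piecewise constant center $\xi(t)$, with $\xi(0)=\xi_0$, up to the first time $t_*\in[\sigma^{-6/5},\infty]$ at which $|\xi-\xi_0|>\sigma/2c$. For $0\le t'\le t<t_*$, every unit satisfies
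\begin{equation}
\Big|\theta_j(t)-\theta_j(t')-\int_{t'}^t\Omega(x_j-\xi(s))\,ds\Big|\le M+\varepsilon\sigma(t-t'),\label{law}
\end{equation}
and every unit with $d(x_j-\xi_0)\ge2\sigma$ satisfies $|\theta_j(t)-\Theta(x_j-\xi(t))|\le M\sigma\Lambda$.

If the initial data are mirror-symmetric about $\xi_0$, then $\xi\equiv\xi_0$ and $t_*=\infty$. In this case every unit with $c^2(x_j-\xi_0)^2\ge2\eta+\varepsilon\sigma^2$ has a bounded phase.
\end{theorem}

To extract the critical laws, let $\Delta\to0^+$ and define $w\to0$ by
\begin{equation}
w^2\ln\frac1w=\frac{2\pi m}{c}\Delta,\qquad\text{so that}\qquad w\simeq\sqrt{\frac{4\pi m\Delta}{c\,|\ln\Delta|}}.\label{width}
\end{equation}
Assume only that $Nw$ is bounded away from zero, and take $\sigma$ to be a large fixed multiple of $w$. Then $2\eta\simeq c^2w^2$. For data \eqref{init} symmetric about $\xi_0=0$, every limit point $\omega_j$ of $\theta_j(t)/t$ as $t\to\infty$ obeys
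\begin{equation}
\omega_j=c\sqrt{(w^2-x_j^2)_+}+o(w),\label{semi}
\end{equation}
uniformly in $j$ and $N$. Moreover, $\omega_j=0$ exactly for $|x_j|\ge(1+o(1))w$.

In particular, for a fixed small $\Delta$ and all large $N$, a fraction of about $w/\pi$ of the units fires forever, with gradually varying frequencies. These bumps neither collapse nor spread. Their mean frequency $\av{\omega}\simeq\pi m\Delta/|\ln\Delta|$ vanishes continuously at $K_c$. A square-root relation between frequency and local field is familiar from stationary self-consistency theory \cite{KB02}, but here the field is not assumed to be stationary.

\paragraph{Microscopic structure of the onset.}
The same theorem resolves individual units. Fix a noninteger $s>0$ and let
\begin{equation}
K_2=K_c+\frac{2\pi c}{m}\,s^2\,\frac{\ln N}{N^2}.\label{stairs}
\end{equation}
Then $w\simeq2\pi s/N$. For all large $N$ and the symmetric data above, exactly the units with $|j|<s$ rotate, and their frequencies are $\omega_j\simeq(2\pi c/N)\sqrt{s^2-j^2}$. With the opposite sign of $K_2-K_c$, all phases are bounded. Hence a \emph{single} unit is incoherent for $0<s<1$, three are incoherent for $1<s<2$, and so on. The parameters $a,K_1,\alpha,r$ stay fixed as $N$ grows. This accounts for the size-independent unlocking of single units reported in \cite{FOW21}, and gives the rate at which its parameter window shrinks.

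We first prove Theorem~\ref{th2} and then Theorem~\ref{th1}. Auxiliary symbols are local to each proof.

\paragraph{Screening of spikes.}
Here $\lesssim$, $O$ and $o$ refer to $\sigma\to0$. They are uniform in $N\ge M/\sigma$, in $\Delta$, in the center and in the initial data.

Convolution with $G$ gains one derivative and shifts singularities by $\pm\pi r$. Iterating \eqref{locked} therefore shows that $d^2=|H|^2-1$ is $C^{2,1}$ near $0$, so $d=c|x|+O(x^2)$. It also shows that, off the points $0$ and $\pm\pi r$, the functions $\Theta''$ and $\psi=C^T\psi/d$ are bounded and have derivatives $O(1/|x|)$. Lattice means of such functions differ from their integrals by $O(\ln N/N)=O(\sigma\Lambda)$.

Fix a center, measure the $x_j$ from it, and give the nearest site the index $0$. Functions are now sampled at the sites, with $\Theta'(0)=\psi(0)=0$, and the integrals in $\mathcal C,C,L$ become lattice means. We measure forces $f$ and displacements $y$ by
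$$\|f\|=|f_0|+\max_j\frac{|f_j-f_0|}{(|x_j|+\sigma)^{1/2}},\qquad \|f\|_\psi=\|f\|+\frac{|\av{\psi f}|}{\sigma^{1/4}},\qquad \tn{y}=\min_p\Big\{\frac{|p|}{\sigma^{6/5}}+\max_j\frac{|y_j-p\Theta'_j|}{\beta_j}\Big\}.$$
Put $b=\pi r/2$. For $|x_j|\le b/2$, the coupling windows of the sites $j$ and $0$ differ in a fraction $O(|x_j|)$ of the sites, all with $|x|\ge b$. Also, $\int\psi(x)\mathcal C(x,y)\,dx$ is odd and Lipschitz in $y$. Hence
\begin{equation}
\|\mathcal Cu\|\lesssim\av{|u|}+\max_{|x_j|\ge b}|u_j|,\qquad |\av{\psi\,\mathcal Cu}|\lesssim\av{(d+\sigma\Lambda)|u|}.\label{kernel}
\end{equation}
Each coupling window is a union of lattice cells. The discretization error in \eqref{locked} is thus $e^{i\Theta}\mathcal Cq$, where $(1-q_k)e^{i\Theta_k}$ is the average of $e^{i\Theta}$ over cell $k$. We have $q_0=O(1/N)$ and $q_k=O(N^{-2})$ otherwise. For $k\neq0$, the value $N^2q_k$ is that of the even function $-(\pi^2/6)e^{-i\Theta}(e^{i\Theta})''$, up to errors of mean size $O(\ln N/N)$. Parity and \eqref{kernel} give the first of the bounds
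\begin{equation}
\|\mathcal Cq\|_\psi\lesssim N^{-2},\qquad \|L\Theta'\|\lesssim N^{-1},\qquad \|g\|_\psi\lesssim1.\label{quad}
\end{equation}
The second follows from \eqref{kernel} and the cell averages of $\Theta'e^{i\Theta}$. The third follows from the evenness of $g$.

\begin{lemma}\label{lem}
Let $M$ be large and $y^0(t)=\eta\int_0^te^{-ds}ds$. For $0<t\le4/\sigma$,
\begin{equation}
\max_j|(e^{Lt}f)_j|\lesssim\|f\|,\qquad \tn{e^{Lt}f}+t\tn{Le^{Lt}f}\lesssim\frac{\|f\|_\psi}{\sigma\Lambda(\sigma t)^{1/3}},\label{screen}
\end{equation}
and $\tn{\Delta\int_0^te^{Ls}g\,ds-y^0(t)}=o(1)$.
\end{lemma}

The factor $1/\Lambda$ in \eqref{screen} is the screening.

\emph{Proof.} We study $(\lambda-L)u=f$ in the region $|\lambda|\ge\sigma/4$, $|\arg\lambda|\le\pi/2+\gamma$, with a small $\gamma>0$. There $|\lambda+d|\gtrsim|\lambda|+d$. Put $\zeta=|\lambda|/\sigma$. We show that
\begin{equation}
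\max|u_j|\lesssim\|f\|/|\lambda|,\qquad\tn{u}\lesssim\sigma^{-2}\Lambda^{-1}\zeta^{-2/3}\|f\|_\psi.\label{res}
\end{equation}
For large $|\lambda|$ both bounds follow from the Neumann series, so let $\lambda$ be bounded.

Write $u=\mu\Theta'/\lambda+\tilde u$ with $\av{d\Theta'\tilde u}=0$. Then
\begin{equation}
\tilde u=\frac{F-\mu\Theta'}{\lambda+d},\qquad F=f+\frac\mu\lambda L\Theta'+\av{\tilde u}C_{\cdot0}+C^\circ\tilde u,\label{F}
\end{equation}
where $C^\circ_{jk}=C_{jk}-C_{j0}$. Put $\nu=|\mu|+|\av{\tilde u}|+\av{|x|^{3/2}|\tilde u|^2}^{1/2}$.

The mean of $|C^\circ_{jk}|^2$ over $j$ is $O(|x_k|)$. So the kernel $C^\circ_{jk}|x_k|^{-3/4}$, viewed as a step function, converges in Hilbert--Schmidt norm as $N\to\infty$. For $|x_j|\le b/2$ we also have $|C^\circ_{jk}-C^\circ_{0k}|\lesssim\min(|x_j|,|x_k|)$, except at a fraction $O(|x_j|)$ of the sites near $\pm\pi r$. The Cauchy--Schwarz inequality and \eqref{quad} give
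\begin{equation}
\av{|F|^2}^{1/2}+|F_0|+\max_{|x_j|\le b/2}\frac{|F_j-F_0|}{(|x_j|+\sigma)^{1/2}}\lesssim\nu+\|f\|.\label{Fb}
\end{equation}
Averaging the first equation of \eqref{F} yields
\begin{equation}
F_0\Big\langle\frac1{\lambda+d}\Big\rangle=\av{\tilde u}-\Big\langle\frac{F-F_0}{\lambda+d}\Big\rangle+\mu\Big\langle\frac{\Theta'}{\lambda+d}\Big\rangle.\label{mass}
\end{equation}
The last mean is $O(1/N|\lambda|)$ by oddness. The mean on the left is $\Lambda_\lambda/\pi c+O(1)$, where $\Lambda_\lambda=\ln(2+1/|\lambda|)$. Hence $\Lambda_\lambda|F_0|\lesssim\nu+\|f\|$.

We claim that $\nu\lesssim\|f\|$ if $M$ is large and $\gamma,\sigma$ are small. Otherwise there is a sequence with $\nu=1$, $\|f\|\to0$, $\sigma\to0$, $N\sigma\to\infty$ and $\lambda\to\lambda_0$, where $\Re\lambda_0\ge0$. Along a subsequence, $\mu$ and $\av{\tilde u}$ converge, and $F$ converges in $L^2$ by the Hilbert--Schmidt property. Since $|\tilde u|\lesssim1/(|x|+\sigma)$ near $0$, the function $|x|^{3/4}\tilde u$ also converges in $L^2$. The limit therefore has $\nu=1$.

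If $\lambda_0\ne0$, the limit of $u$ solves $Lu=\lambda_0u$. It vanishes by (C2), and so $\nu=0$. If $\lambda_0=0$, then $F_0\to0$ and the limit has $F/d\in L^1$. Pairing \eqref{F} with $\psi$ and using $C^T\psi=d\psi$ gives
$$\int\psi F=\int\psi d\tilde u=\int\psi F-\mu,$$
so $\mu=0$. Now $F/d+m'\delta_0$, with $m'=\lim\av{\tilde u}-\int F/d$, lies in the kernel of $L$. By (C2) and the normalization it vanishes, and again $\nu=0$. This contradiction proves the claim, and also that $\lambda-L$ is invertible.

It follows from \eqref{F} and \eqref{Fb} that $\av{|\tilde u|}+\max|F_j|\lesssim\Lambda_\lambda\|f\|$. Together with \eqref{Fb} near $0$, this gives the first bound in \eqref{res}. Next pair $(\lambda-L)u=f$ with $\psi$. We have $L^T\psi=O(\ln N/N)$ and $\av{\psi L\Theta'}/\lambda=O(1/M)$, so
$$|\mu|\lesssim|\av{\psi f}|+|\lambda|\Lambda_\lambda^2\|f\|\lesssim|\lambda|^{1/4}\|f\|_\psi.$$
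Take $p=\mu/\lambda$ in the definition of $\tn{\cdot}$, and use $|F_j-F_0|\lesssim\Lambda(d_j+\sigma)^{1/2}\|f\|$. The result is
\begin{equation}
\tn{u-F_0(\lambda+d)^{-1}}\lesssim\sigma^{-2+1/20}\zeta^{-2/3}\|f\|_\psi,\qquad\tn{(\lambda+d)^{-1}}\lesssim\sigma^{-2}\zeta^{-3/4}.\label{lead}
\end{equation}
Since $1/\Lambda_\lambda\lesssim\zeta^{1/12}/\Lambda$, the second bound in \eqref{res} follows. Integrating $e^{\lambda t}u$ and $\lambda e^{\lambda t}u$ over the arc $|\lambda|=1/t$ and the two boundary rays gives \eqref{screen}.

Finally, let $f=g$ and keep $\zeta$ bounded. Then $\mu\to0$, and the same compactness argument produces a solution of $Lu=-g$ in $\mathcal M$. Its point mass is $m$ by (C2) and (C3), so \eqref{mass} gives $\Lambda F_0\to\pi cm$. By \eqref{res} and \eqref{lead}, $\tn{\Delta u-\eta/(\lambda+d)}$ is $O(\zeta^{-2/3})$ everywhere and $o(1)$ for bounded $\zeta$. Dividing by $\lambda$ and inverting the Laplace transform on $\Re\lambda=\sigma$ proves the last assertion. $\square$

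\paragraph{Control of the nonlinear dynamics.}
We now prove Theorem~\ref{th2}. Call the sites with $d<2\sigma$ at the initial center the {\em core}, and the others {\em outer}. The core is a fraction $O(\sigma)$ of the ring. While $|\xi-\xi_0|\le\sigma/2c$, we have $d_j\le3\sigma$ on the core and $d_j\ge\sigma$ outside it. For a phase $\phi$, let $|\phi|$ be its distance to $2\pi\mathbb Z$, and put
$$\rho(\phi)^2=\sigma^2+2(1-\cos\phi),\qquad\ell(\phi)=\ln(\rho^2/\sigma^2).$$
A state $\theta=\Theta+v$ is {\em admissible} for the current center if
\begin{equation}
|v_j|\le\beta_j/2\ \text{ on outer sites},\qquad\frac1N\sum_{\rm core}\ell(v_j)\le\sigma\Lambda^{1/2}.\label{adm}
\end{equation}
The data \eqref{init} are admissible. We show that admissibility recurs, for a slightly shifted center, after a time between $3/\sigma$ and $4/\sigma$.

\emph{Step 1: Splitting.} With the center frozen, \eqref{model} is exactly
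$$\dot v=1-\cos v-d\sin v+\Im(he^{-iv}),\qquad h=\mathcal C(e^{iv}-1+q)-\Delta e^{-i\Theta}\av{e^{i\theta}}.$$
Define $y$ by $\dot y=-dy+\Im h-\eta$ and $y(0)=0$, and put $\phi=v-y$. Then
\begin{equation}
\dot\phi=\eta+1-\cos\phi-d\sin\phi+E,\qquad|E|\lesssim(|y|+|h|)(|\phi|+|y|).\label{phi}
\end{equation}
Let $n(t)=\tn{y(t)}$ and $\|n\|_2^2=\sigma\int_0^Tn^2dt$. Take the largest $T\le4/\sigma$ such that $\|n\|_2\le\varepsilon_1$ and $|\phi_j|\le\beta_j$ on all outer sites throughout $[0,T]$. The small constant $\varepsilon_1$ is fixed below. Time integrals are over $[0,T]$ unless limits are shown.

We have $|y_j|\lesssim n\bar\beta_j$, where $\bar\beta=\beta+\sigma^{6/5}$ satisfies $\bar\beta^2\lesssim\sigma\beta$ and $\bar\beta\lesssim\sigma^{-1/20}\beta$. Consequently
\begin{equation}
\hat h:=\max|h_j|\lesssim\sigma^{6/5}(1+n)+\frac1N\sum_{\rm core}\rho(\phi_j)\lesssim\sigma(1+n).\label{h}
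\end{equation}
Thus $J=(\sigma n+\hat h)(1+n)$ satisfies $\int J\,dt\lesssim1$.

\emph{Step 2: Core units.} Here \eqref{phi} gives $\dot\phi=\rho^2/2+O((\sigma+J)\rho)$. Dividing by $\rho^2$ shows that $\int\rho^{-2}d\phi=O(1/\sigma)$ over every subinterval of time. One turn contributes an amount of order $1/\sigma$, so $\phi$ ranges over a bounded number of turns. Multiplying instead by $\rho^{-3/2}$, $\rho^{-1}$ and $1$, and integrating, gives
$$\int\rho^{1/2}dt\lesssim\sigma^{-1/2},\qquad\int\rho\,dt\lesssim\Lambda,\qquad\int\rho^2dt\lesssim1.$$
For $\ell=\ell(\phi_j(t))$ we obtain
\begin{equation}
\dot\ell=\sin\phi+O(\sigma+J),\qquad\int|\dot\ell|\,dt\lesssim\Lambda,\qquad\|\ell\|_2\lesssim1.\label{ell}
\end{equation}
Returning to \eqref{h}, we find $\|\hat h\|_2\lesssim\sigma^{6/5}$ and $\int J\,dt\lesssim\|n\|_2+\sigma^{1/5}$.

\emph{Step 3: Outer units.} Here $|E_j|\lesssim\beta_j(J+\sigma^{-1/20}\hat hn)$, so $\int|E_j|\,dt\lesssim\beta_j(\varepsilon_1+\sigma^{1/5})$. Since $|\phi_j|\le d_j$, the derivative of $|\phi_j|$ is at most $-d_j|\phi_j|/3+|\eta|+|E_j|$. Also $3|\eta|/d_j\le0.12\,\beta_j$. For small $\varepsilon_1$ we conclude that
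\begin{equation}
|\phi_j(t)|\le\big(\tfrac12e^{-\sigma t/3}+0.14\big)\beta_j.\label{outer}
\end{equation}
The difference $\phi_j-y_j^0$ is damped at the rate $d_j$ and driven by $E_j+O(\sigma\beta_j)$. Hence $\int|\phi_j-y^0_j|\,dt\lesssim\beta_j/d_j$. Also $\int v_j^2dt\lesssim\beta_j$. For $|x_j|\ge b$ the majorants can be chosen independent of $j$, so the maximum over these sites can be taken inside the integrals.

\emph{Step 4: Closing the estimate.} The sum $Y=y+y^0$ solves $\dot Y=LY+\Delta g+f$, where
$$f=\Im\Big[\mathcal C(R+q)-\Delta e^{-i\Theta}\Big(\av{e^{i\theta}}-\int e^{i\Theta}\Big)\Big],\qquad R=e^{iv}-1-iY.$$
On the core, $R=i\dot\ell+O(\rho^2+\sigma+J)$, and the remainder has a bounded time integral. Outside it, $R=i(\phi-y^0)+O(v^2)$, and $\int|R_j|\,dt\lesssim\beta_j/d_j$. We have $N^{-1}\sum_{\rm outer}\beta_j/d_j\lesssim\sigma$ and $\av{\beta}\lesssim\sigma^{5/4}$. Hence \eqref{kernel}, \eqref{quad} and $|\Delta|\lesssim\sigma^2\Lambda$ give
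$$f=\frac1N\sum_{k\in\rm core}C_{\cdot k}\dot\ell_k+\tilde f,\qquad\|C_{\cdot k}\|_\psi\lesssim1,\qquad\int\|\tilde f\|_\psi dt\lesssim\sigma.$$

By Lemma~\ref{lem}, $y(t)=\int_0^te^{L(t-s)}f(s)\,ds$ up to a term that is $o(1)$ in $\tn{\cdot}$. By \eqref{screen} and Young's inequality, $\tilde f$ contributes $O(1/\Lambda)$ to $\|n\|_2$. For the term $C_{\cdot k}\dot\ell_k$, split the integral at $t-s=\tau:=1/(\sigma\Lambda^2)$. Estimate the part $t-s<\tau$ directly and integrate the rest by parts. By \eqref{screen} and \eqref{ell}, the contribution is at most a constant times
$$\frac1{\sigma\Lambda}\Big[(\sigma\tau)^{1/6}\int|\dot\ell_k|\,dt+(\sigma\tau)^{-1/3}\|\ell_k\|_2+\ell_k(0)\Big]\lesssim\frac1\sigma\Big[\Lambda^{-1/3}+\frac{\ell_k(0)}\Lambda\Big].$$
Summing over the core with the weight $1/N$ and using \eqref{adm} gives $\|n\|_2=o(1)$. Together with \eqref{outer}, this strictly improves both conditions defining $T$. So $T=4/\sigma$. The first bound in \eqref{screen} also gives $\max|y_j|\lesssim\sigma\Lambda$ at all times of the step.

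\emph{Step 5: Iteration.} By Chebyshev's inequality, there is $t_1\in[3/\sigma,4/\sigma]$ with $n(t_1)=o(1)$ and $N^{-1}\sum_{\rm core}\ell(\phi_j(t_1))\lesssim\sigma$. Thus $y(t_1)=p\Theta'+o(\beta)$ with $p=o(\sigma^{6/5})$. Replace $\xi$ by $\xi-p$. The new deviation is $\phi_j+o(\beta_j)$ at every site, because the Taylor error is $O(p^2)$ outside the core and $O(p)$ on it. By \eqref{outer}, $|\phi_j(t_1)|<\beta_j/3$ on outer sites. On the core, $\ell$ changes by $o(1)$. So the new state is admissible.

We can repeat the step until $|\xi-\xi_0|>\sigma/2c$, which takes more than $\sigma^{-1/5}$ steps. For symmetric data $y$ is even, so we may take $p=0$ and iterate forever. This proves the assertions about $t_*$ and the outer units.

\emph{Step 6: Frequencies.} For a core unit, use the substitution $\tan(\phi/2)=\sigma\tan(\vartheta/2)$, familiar from the theta neuron \cite{EK86}. Since $d\vartheta/d\phi\lesssim\sigma/\rho^2$, Eq.~\eqref{phi} becomes
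$$\dot\vartheta=\sigma\Big(1+\frac\eta2\Big)(1-\cos\vartheta)-d\sin\vartheta+\frac\eta{2\sigma}(1+\cos\vartheta)+O(J).$$
Without the last term, and in the time $\sigma t$, this is a circle flow from a compact family. Its frequency in the original time is $\sqrt{(2\eta+\eta^2-d^2)_+}=\Omega+o(\sigma)$, and its orbits deviate from uniform rotation by at most $2\pi$.

In each step, $\int J\,dt$, the jump of $\vartheta$ at $t_1$ and the change of $d/\sigma$ are all $o(1)$. By Gronwall's inequality, $\vartheta$ stays within $o(1)$ of an orbit of this flow over any time $8\pi/(\varepsilon\sigma)$. Adding up such intervals gives \eqref{law}, because $\theta_j-\vartheta$ is bounded.

If the center is fixed and $c^2x_j^2\ge2\eta+\varepsilon\sigma^2$, the flow moves backward on one arc and forward on an arc around $\pi$. The lengths of these arcs and the rescaled speeds on them are bounded below in terms of $\varepsilon$. A perturbation of size $o(1)$ per step cannot carry $\vartheta$ across either arc against the flow. So the phase is bounded, and Theorem~\ref{th2} is proved. $\square$

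\paragraph{Existence and stability of the Turing branch.}
To prove Theorem~\ref{th1}, put $\epsilon=K_1\cos\alpha$ and $G_0=G-1=\operatorname{sgn}\cos x$. The function $G_0*u$ is {\em antiperiodic}, meaning that it changes sign under $x\mapsto x+\pi$. Its derivative is $[u(x+\pi/2)-u(x-\pi/2)]/\pi$. The largest Fourier multiplier of $G_0$ is $2/\pi$, attained only at wave number one.

\emph{Step 1: The limit problem.} As Step 3 will show, $D=d/\epsilon$ satisfies
\begin{equation}
D^2=\rho^2+2G_0*D\label{limit}
\end{equation}
in the limit $\epsilon\to0$, with a constant $\rho$. We solve \eqref{limit} by the reduction that Kaplan and Yorke \cite{KY74} introduced for delay equations. Consider
\begin{equation}
\dot p=\Phi(q),\qquad\dot q=-\Phi(p),\qquad\Phi(p)=\sqrt{1+p}-\sqrt{1-p}.\label{KY}
\end{equation}
Let $T(A)$ be the period of the orbit through $(-A,0)$, for $0<A\le1$, and evaluate this orbit at the time $Tx/2\pi$. By symmetry, $p(x)$ is even and antiperiodic, and $q(x)=p(x+\pi/2)$. Hence $D=\rho\sqrt{1+p}$ with $\rho=4/T$ solves \eqref{limit}. At $A=1$ it has a corner and vanishes at $x=0$, much as the highest wave of Whitham's equation has a singular crest \cite{EW19}.

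Let $U(p)=\int_0^p\Phi$ and $k(p)=(\sqrt{1+p}+\sqrt{1-p})/2\in[1/\sqrt2,1]$. Parametrize the orbit by $U(p)=U(A)\cos^2\varphi$ and $U(q)=U(A)\sin^2\varphi$. Then $\dot\varphi=\gamma(p)\gamma(q)$, where
$$\gamma^2=\frac{\Phi^2}{2U}=\frac{3(1+k)}{2(2k^2+2k-1)},\qquad0<-\frac{d\ln\gamma}{dk}<\frac{2k+1}{2k^2+2k-1}\le\frac1{2-\sqrt2}.$$
With $\bar D=\int D$ we have
$$T=\oint\frac{d\varphi}{\gamma(p)\gamma(q)},\qquad T\Big(1-\frac{\bar D}\rho\Big)=\oint\frac{2-k(p)-k(q)}{2\gamma(p)\gamma(q)}\,d\varphi.$$
At fixed $\varphi$, both $k(p)$ and $k(q)$ decrease with $A$. So $T'<0$. The second integrand increases with $A$, because $2-k(p)-k(q)\le2-\sqrt2$. Therefore $\bar D/\rho$ decreases. Using also $|k'(p)|\lesssim(1-p^2)^{-1/2}$, we obtain for $0<A<1$
\begin{equation}
0<\rho'(A)\lesssim\int\frac1D\lesssim\ln\frac2{1-A},\qquad\frac{d(\rho^2-\bar D^2)}{d\rho^2}\ge1-\frac{\bar D^2}{\rho^2}>0.\label{mono}
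\end{equation}

\emph{Step 2: Its linearization.} Let $\mathcal L=D-G_0*{}$. Let $\mathcal H$ be the completion of the even functions in the norm given by $|\int u|^2+\int D|u|^2$. For $A=1$ it contains $\delta_0$. When $D$ varies, limits refer to the pairs $(\int u,\sqrt Du)\in\mathbb C\times L^2$.

We have $D\gtrsim|x|$, and $[G_0(x-y)-G_0(x)-G_0(y)+1]/\sqrt{|xy|}$ is square integrable. So the quadratic form of $G_0$ is compact on $\mathcal H$, uniformly in $A$. If $\mathcal Lu$ is Lipschitz, then $F=Du$ satisfies $F-F(0)=O(|x|^{1/2})$, as in \eqref{Fb}. The quantity $\int u-\int(F-F(0))/D$ is therefore continuous along convergent sequences of such solutions. For $A<1$ it equals $F(0)\int1/D$. For $A=1$ we have $F(0)=0$ and $u\in\mathcal M$, and it equals the point mass of $u$.

We first show that $\mathcal L$ is injective on $\mathcal H$ for $0<A\le1$. If $\mathcal Lu=0$, then $F=G_0*u$, and $(F(x),F(x+\pi/2))$ solves the variational equation of \eqref{KY} on $0<x<\pi/2$. By symmetry, its components add up to zero at $x=\pi/4$, where $\dot p=\dot q>0$.
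\begin{itemize}
\item For $A<1$, the second component vanishes at $0$. So the solution is a multiple of $\partial_A(p,q)$, taken at fixed time. Differentiating the identity $p+q=0$ at the time $T/8$ shows that the components of $\partial_A(p,q)$ have the sum $-T'\dot p/4\ne0$ there.
\item For $A=1$, the first component vanishes at $0$ and the second is bounded. The constant Wronskian with $(\dot p,\dot q)$ is thus zero. So the solution is a multiple of $(\dot p,\dot q)$, whose sum is again nonzero.
\end{itemize}
In both cases $F=0$, and hence $u=0$.

By compactness, $u^*=\mathcal L^{-1}1$ exists and depends continuously on $A\in(0,1]$. For $A<1$, differentiating \eqref{limit} along the family gives $u^*=2\,dD/d\rho^2$. Therefore
\begin{equation}
\int u^*(D-\bar D)=\frac{d(\rho^2-\bar D^2)}{d\rho^2},\qquad(Du^*)(0)=1-A-\frac\rho{2\rho'}.\label{ustar}
\end{equation}
By \eqref{mono}, $\int u^*(D-\bar D)>0$ for all $0<A\le1$, and the point mass of $u^*$ at $A=1$ is negative.

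Now restrict the form of $\mathcal L$ to the subspace $\int u=\int Du=0$. As $A\to0$, the constraints become $u\perp1,\cos x$ and $D\to2/\pi$, so the form is positive. A null vector would satisfy $\mathcal Lu=a_1+a_2D$. Since $\mathcal L1=D$, this means $u=a_1u^*+a_2$, and the constraints force $u=0$. By continuity, the restricted form is positive definite for all $0<A\le1$.

\emph{Step 3: The branch for small $\epsilon$.} We seek $H=-ie^{i\theta_0}[1+\epsilon^2(\chi_0+A\chi(x))]$, with $\chi$ complex, even and antiperiodic. Put
$$\epsilon D=\sqrt{|H|^2-1},\qquad z=e^{i(\Theta-\theta_0)}=\frac{1+\epsilon^2(\chi_0+A\chi)}{1+i\epsilon D},\qquad\rho^2=-2\Re\chi(0),$$
and fix the real number $\chi_0$ by $D(0)^2=\rho^2(1-A)$. With $Z=\int z$, Eq.~\eqref{locked} splits into
\begin{equation}
\chi=(1-i\tan\alpha)\,G_0*\frac{i(z-z(0))}{\epsilon A},\qquad(K_2-K_1e^{-i\alpha})Z-i(1+\epsilon^2\chi_0)=-iae^{-i\theta_0}.\label{split}
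\end{equation}
The first equation involves neither $a$ nor $K_2$. Its quotient extends to $\epsilon=0$ and to $A=0$. At $\epsilon=0$ the quotient equals $(D-D(0))/A$, and we recover \eqref{limit}.

We work with $\chi\in C^{1,1/2}$ such that $\chi'/\sin x$ is bounded. Near the solutions of Step 1, $D^2$ is comparable to $1-A+x^2$ and $|(D^2)'|\lesssim|x|$. Variations of $D^2$ obey the same upper bounds. The quotient and its derivatives with respect to $\chi$ are therefore bounded in the Lipschitz norm, bounded in $C^{1,1/2}$ away from $0$, and continuous in $(A,\epsilon)$ in the supremum norm. By interpolation they are continuous in $C^{1/2}$, and in $C^1$ near $\pm\pi/2$. Convolution with $G_0$ maps even functions with these two norms boundedly into our space. So the right side is $C^1$ in $\chi$, with a compact derivative.

At $\epsilon=0$ the linearized equation has no kernel. For $A>0$, a kernel element gives a bounded variation of $D$ equal to $u^*/2$ times the variation of $\rho^2$. For $A<1$, the condition $D(0)^2=\rho^2(1-A)$ and \eqref{ustar} force it to vanish. For $A=1$, the point mass of $u^*$ does so. For $A=0$ the equation is $\rho\Re\chi=G_0*\Re\chi$. Its linearization, projected on $\cos x$, fixes $\rho$, and then the normalization fixes $\chi$.

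The implicit function theorem now gives solutions for all $A\in[0,1]$ and all small $\epsilon$. They are smooth in $A<1$. At $A=0$ they are proportional to $\cos x$, since the equation preserves such functions. Since $p'\gtrsim A\sin x$ on $(0,\pi)$, we have $\Theta'<0$ there for $A>0$. At $A=1$, $d$ is comparable to $|x|$ and $d^2$ is $C^2$ near $0$, so (C1) holds.

The second equation of \eqref{split} determines $\theta_0$ and $K_2>0$, with $K_2|Z|=\sqrt{a^2-1}+O(\epsilon)$. Since $1-|Z|$ is of order $\epsilon^2A^2$, we have $K_2|_{A=1}>K_2|_{A=0}$ for large $a\epsilon$.

\emph{Step 4: Odd perturbations.} On odd functions, $C$ acts on $(0,\pi)$ by the kernel
$$K_1\cos(\Theta(x)-\Theta(y)+\alpha)\,[G(x-y)-G(x+y)].$$
For small $\epsilon$ it is nonnegative and irreducible, and $d^{-1/2}Cd^{-1/2}$ is Hilbert--Schmidt. By Jentzsch's theorem \cite{S74}, the spectral radius of such an operator is a simple eigenvalue with positive left and right eigenfunctions. This eigenvalue is $1$, because $-\sqrt d\,\Theta'$ is a positive fixed vector.

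Write the left eigenfunction as $\sqrt d\,\psi_+$. For $y$ near $0$, the kernel is supported in $|x-\pi/2|\le y$, so $d\psi_+=C^T\psi_+$ shows that $\psi_+$ is bounded. A multiple of its odd extension is the function $\psi$ in (C2). If $Lu=\lambda u$ with $u\neq0$ odd, then $\int_0^\pi\psi_+|\lambda+d||u|\le\int_0^\pi\psi_+d|u|$. For $\Re\lambda\ge0$ this forces $\lambda=0$, and then $u\propto\Theta'$.

\emph{Step 5: Even perturbations.} Put $\tilde\Theta=\Theta-\arg\int e^{i\Theta}$, $e_1=\cos\tilde\Theta$, $e_2=\epsilon^{-1}\sin\tilde\Theta$ and $\kappa=(K_2-\epsilon)\epsilon$. The form $Q(u)=-\epsilon^{-1}\Re\int\bar uLu$ is
$$Q=\int D|u|^2-\iint G_0(x-y)\cos(\Theta(x)-\Theta(y))\,\bar u(x)u(y)+\frac\kappa{\epsilon^2}\Big|\int e_1u\Big|^2+\kappa\Big|\int e_2u\Big|^2.$$
As $\epsilon\to0$ and $a\epsilon\to\infty$, we have $e_1\to1$, $e_2\to\bar D-D$ and $\kappa\to\infty$.

For $A\ge A_0>0$, the form $Q$ is then coercive on $\mathcal H$. Otherwise take unit vectors with $\limsup Q\le0$. A weak limit satisfies the constraints of Step 2 and has a nonpositive limit form, so it is zero. The compact terms then vanish in the limit, which gives the contradiction $\liminf Q\ge1$.

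For small $A$ we have $D=\bar D+b_1A\cos x+O(A^2)$ and $e_2=b_2A\cos x+O(A^2)$, uniformly in $\epsilon$, with $b_2$ bounded away from zero. The identity $\int\Theta'L\Theta'=0$ gives $\bar D=2/\pi+O(A^2)$. Write $u=s\cos x+u^\perp$ with $u^\perp\perp\cos x$. Since $\int\cos^3x=0$, the first two terms of $Q$ are at least $c_1\int|u^\perp|^2-c_2A^2|s|^2$. Moreover $|\int e_2u|^2\ge c_3A^2|s|^2-c_4A^4\int|u|^2$, with positive constants $c_i$. So $Q$ is positive for $\kappa=2c_2/c_3$ and $0<A\le A_0$, if $A_0$ is small. It remains positive for larger $\kappa$.

Steps 4 and 5 prove (C2) at $A=1$. For $A<1$ the essential spectrum is the range of $-d$, so they also prove the stated stability. If $dK_2/dA$ vanished at some $A\in(0,1)$, then $L\partial_A\Theta=0$, and hence $\partial_A\Theta=\partial_AH=0$. This is impossible, because $A$ is a smooth function of $H$. With the end of Step 3, it follows that $K_2$ increases strictly along the branch.

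\emph{Step 6: The sign of $m$.} Let $A=1$. By coercivity and the Lax--Milgram theorem, $-Lu=g=\epsilon|Z|e_2$ has a solution in $\mathcal H$. It belongs to $\mathcal M$ as in Step 2. The unit vector $\hat u=u/\|u\|_{\mathcal H}$ satisfies
$$(\mathcal L+O(\epsilon))\hat u=a_1e_1+a_2e_2,\qquad a_1=-\frac\kappa{\epsilon^2}\int e_1\hat u,\qquad a_2=\frac{|Z|}{\|u\|_{\mathcal H}}-\kappa\int e_2\hat u.$$
The left side is bounded, so $a_1$ and $a_2$ are bounded. Along any sequence with $\epsilon\to0$ and $\kappa\to\infty$, a subsequence of $\hat u$ therefore converges to a unit vector $s_1u^*+s_2$. The formulas for $a_1$ and $a_2$ show that this limit has $\int\hat u=0$ and $\int\hat u(D-\bar D)\le0$. Hence $s_1<0$, and its point mass is positive by Step 2. Point masses converge, so (C3) holds for small $\epsilon$ and large $a\epsilon$. Theorem~\ref{th1} is proved. $\square$

\paragraph{Outlook and discussion.}
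Together, the two theorems establish a continuous route in model \eqref{model} from the homogeneous state, through stable Turing patterns and the unlocking of one unit, to bumps containing a positive fraction of all units. The laws \eqref{width}--\eqref{stairs} depend on the model only through the two numbers $c$ and $m$. The susceptibility $\int(\sigma+d)^{-1}\simeq\Lambda/\pi c$ is responsible both for their logarithms and for the absence of avalanches. Since $\Delta$ may be reset between the steps of the proof, a bump shrinks and disappears by the same laws when $K_2$ is lowered. There is thus no hysteresis on the scales resolved here.

Several questions remain open. Theorem~\ref{th1} treats the Turing branch in the continuum, for $r=1/2$, weak attraction and large $a$. At the parameters simulated in \cite{FOW21}, Theorem~\ref{th2} is conditional on (C1)--(C3). Without mirror symmetry, we control a diverging number of firing periods, but not the motion of the bump over distances much larger than its width. Our estimates also do not identify the bifurcation type of each unlocking, and they do not distinguish between the periodic, quasiperiodic and chaotic firing found in \cite{FOW21}. The incoherent units decouple to leading order, so that fine structure is governed by the weak interaction that survives the screening.

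\end{document}
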